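\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\Var{\mathrm{Var}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\CL{\mathrm{CL}}

\begin{document}
\title{On the limit law of Mallows and GCV bandwidths under martingale
difference errors: a short proof with four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider kernel estimation of a trend observed with stationary martingale
difference errors. Benhenni, Girard and Louhichi showed that a bandwidth selected
by the Mallows criterion, or by a criterion of the generalized cross validation
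(GCV) family, differs from the minimizer of the average squared error by an
asymptotically normal quantity of order $n^{-3/10}$. We give a short and
self-contained proof of their theorem. It rests on one variance bound and one
elementary lemma on minimizers, and it uses neither chaining nor second derivatives
of random criteria. The proof needs only a finite fourth moment and summable
covariances of the squared errors, in place of a moment of order larger than $16$
and covariance conditions up to order six. It therefore covers every ARCH(1)
process with a finite fourth moment, as those authors conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

A kernel estimate of a trend depends on a bandwidth $h$. The best value of $h$ for
the sample at hand minimizes the average squared error, which is not observable. One
minimizes instead a penalized residual sum of squares, such as the criterion of
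Mallows \cite{MA} or generalized cross validation \cite{CW}, and one would like to
know how far apart the two minimizers are. For independent errors, first-order
results go back to Rice \cite{Rice}, and the limit law of the difference was found by
H\"ardle, Hall and Marron \cite{HHM}.

Benhenni, Girard and Louhichi \cite[Theorem 3.1]{BGL} proved that this law is
unchanged when the errors are a stationary martingale difference sequence (MDS). In
\cite{BGL2} they studied the corresponding excess of squared error for stochastic
volatility sequences. The proof in \cite{BGL}, which is the only one we know of for
general MDS errors, starts from seven uniform estimates on the random parts of the
criteria and on their first two derivatives. These come from maximal inequalities,
proved by chaining in a supplement. Consistency is established next, and a Taylor
argument in five steps then reduces the problem to a central limit theorem for
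quadratic forms, also proved in the supplement.

Our purpose is to give a simpler proof. The simplification has two sources.
\begin{itemize}
\item[$\bullet$] We compare values of the criteria instead of expanding their
derivatives. After rescaling, the remainder in the linear approximation of the random
part is dominated, over the whole range of bandwidths, by a single integral. Its
expectation is controlled by variances at fixed bandwidths. Consistency, the rate and
the linearization follow together, and the GCV criteria need only one more identity.
\item[$\bullet$] The leading term is a martingale $\sum_i\epsilon_iW_i$ whose weights
vary slowly with $i$. A shift of the index shows that its quadratic variation is close
to $\sigma^2\sum_iW_i^2$. The latter is a polynomial of degree two in the errors, so
the same variance bound applies again. No product of more than four errors is met.
\end{itemize}

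We use two classical results without proof: the inequality of Burkholder \cite{Bur}
in $L^4$, and the martingale central limit theorem of McLeish \cite{Mc}. Both are also
used in \cite{BGL}. From \cite{HHM,BGL} we keep the decomposition of the Mallows
criterion and the identification of the leading term, but none of their lemmas is
needed. Locating a minimizer through a quadratic approximation of the criterion is a
standard method, see Pollard \cite{Po} and \cite[Theorem 3.2.16]{VW}; our Lemma
\ref{argmin} is a one-dimensional version whose hypotheses are easy to check.
Variance bounds and central limit theorems for quadratic forms of martingale
differences with four moments were obtained by Giraitis, Taniguchi and Taqqu
\cite{GTT}, who also exploit slow variation of the coefficients. We prove directly
what we need of this kind.

Section \ref{model} describes the model and the criteria. Section \ref{results}
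contains the results and their application to ARCH(1) errors. The main results are
proved, in full, in Section \ref{proofs}.

\section{Model and notations}\label{model}

The setting is that of \cite{BGL}. We observe
$$
Y_i=r(x_i)+\epsilon_i,\qquad x_i=i/n,\qquad i=1,\dots,n,
$$
where $r\in\mathcal C^2([0,1])$ and the errors are centered and uncorrelated, with
variance $\sigma^2>0$. The Priestley--Chao estimator with bandwidth $h$ is
$$
\hat r(x)=\frac1{nh}\sum_{j=1}^nK\Big(\frac{x-x_j}h\Big)Y_j .
$$
The kernel $K$ is even, has integral one, vanishes outside $]-1,1[$, and its
restriction to $[-1,1]$ is of class $\mathcal C^2$.\footnote{Thus $K$ is Lipschitz on
$\R$. This is part of the setting of \cite{BGL}, where the Lipschitz property is used
in the proof of Lemma 4.2 and the criteria are differentiated twice in $h$. We allow
$K'$ to jump at $\pm1$, as it does for the Epanechnikov kernel, and we put
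$K'(\pm1)=0$.} Let $J(z)=K(z)+zK'(z)$, which is the function written $K-G$ in
\cite{BGL}. It is even, of bounded variation, and continuous except possibly at
$\pm1$.

Boundary effects are removed by a weight function $u\ge0$ of class $\mathcal C^1$,
with compact support in $]0,1[$. We write $u_i=u(x_i)$,
$U=\mathrm{diag}(u_1,\dots,u_n)$, $\bar u_n=n^{-1}\sum_iu_i$ and
$$
\mu=\int z^2K(z)\,dz,\qquad A=\mu^2\int_0^1u\,(r'')^2,\qquad
B=\int_0^1u\int K^2 .
$$
As in \cite{BGL}, $A>0$. The asymptotically optimal bandwidth is $h_n^*=cn^{-1/5}$,
with $c=(\sigma^2B/A)^{1/5}$, and the candidate bandwidths form the interval
$H_n=[an^{-1/5},bn^{-1/5}]$, where $0<a<c<b$ are fixed.

The average squared error and the average squared residual are
$$
T_n(h)=\frac1n\sum_{i=1}^nu_i\big(\hat r(x_i)-r(x_i)\big)^2,\qquad
R_n(h)=\frac1n\sum_{i=1}^nu_i\big(Y_i-\hat r(x_i)\big)^2 .
$$
Every diagonal entry of the smoothing matrix equals $\tau=K(0)/(nh)$. The Mallows
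criterion and the criteria of the GCV family are therefore
$$
\CL(h)=R_n(h)+2\sigma^2\bar u_n\tau,\qquad G_{\rm X}(h)=R_n(h)\,\Xi_{\rm X}(\tau),
$$
where $\Xi_{\rm X}$ is continuous near $0$ and
$\Xi_{\rm X}(\tau)=1+2\tau+O(\tau^2)$. We denote by $\hat h_n$, $\hat h_M$ and
$\hat h_G$ any measurable minimizers over $H_n$ of $T_n$, $\CL$ and $G_{\rm X}$
respectively.

\section{Main results and applications}\label{results}

We work under the following assumptions on the errors.

\medskip\noindent{\bf Conditions (C$_4$).} The sequence $(\epsilon_i)$ is strictly
stationary and adapted to a filtration $(\mathcal F_i)$, with
$\E(\epsilon_i\mid\mathcal F_{i-1})=0$,
$$
\E\,\epsilon_1^4<\infty\qquad\text{and}\qquad
\sum_{k\ge1}|\Cov(\epsilon_1^2,\epsilon_{1+k}^2)|<\infty .
$$

The first result says that the three bandwidths are equivalent to first order, and
that the two selected ones agree to second order.

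\begin{pro}\label{pro}
Under Conditions {\rm(C$_4$)}, the ratios $\hat h_n/h_n^*$, $\hat h_M/h_n^*$ and
$\hat h_G/h_n^*$ tend to $1$ in probability, and $n^{3/10}(\hat h_G-\hat h_M)$ tends
to $0$ in probability.
\end{pro}

The second is the limit law.

\begin{thm}\label{main}
Under Conditions {\rm(C$_4$)}, each of $n^{3/10}(\hat h_M-\hat h_n)$ and
$n^{3/10}(\hat h_G-\hat h_n)$ converges in distribution to $\mathcal N(0,\Sigma^2)$,
where
$$
\Sigma^2=\frac{4\sigma^{6/5}}{25A^{8/5}B^{2/5}}
\left(\mu^2\int_0^1u^2(r'')^2+\frac{2A}B\int_0^1u^2\int J^2\right).
$$
\end{thm}

\begin{rem}
Theorem \ref{main} contains Theorem 3.1 of \cite{BGL}, which has the same conclusion.
There the errors are a stationary MDS with $\E|\epsilon_1|^{2p}<\infty$ for some
$p>8$, and it is assumed that
$$
|\Cov(\epsilon_{i_1}\cdots\epsilon_{i_k},\epsilon_{i_{k+1}}\cdots\epsilon_{i_q})|
\le\Phi(i_{k+1}-i_k),\qquad \sum_{s\ge1}s^4\Phi(s)<\infty,
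$$
whenever $q\le6$ and $i_{k+1}-i_k>0$ is a largest gap of $i_1\le\dots\le i_q$. The
indices $(1,1,1+s,1+s)$ give $|\Cov(\epsilon_1^2,\epsilon_{1+s}^2)|\le\Phi(s)$, so
Conditions (C$_4$) hold.
\end{rem}

\subsection{Application to ARCH(1) processes}

Let $(\epsilon_i)$ be a strictly stationary solution of
\begin{equation}\label{arch}
\epsilon_i=\eta_i\sqrt{\sigma^2(1-\alpha)+\alpha\epsilon_{i-1}^2},\qquad 0\le\alpha<1,
\end{equation}
where the $\eta_i$ are i.i.d.\ standard normal and $\eta_i$ is independent of the past
errors. The limit law is obtained in \cite{BGL} for $\alpha$ below about $0.163$. On
the basis of simulations, it is conjectured in Section 3.2 of that paper that a finite
fourth moment is enough. This is indeed the case.

\begin{pro}\label{proarch}
For the errors \eqref{arch} with $\alpha<1/\sqrt3$, the conclusions of Proposition
\ref{pro} and Theorem \ref{main} are valid.
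\end{pro}

\noindent{\bf Proof of Proposition \ref{proarch}.}
The errors are an MDS for their own filtration, and $\E\,\epsilon_1^4<\infty$ exactly
when $3\alpha^2<1$ (Engle \cite{En}). Since
$\E(\epsilon_i^2-\sigma^2\mid\mathcal F_{i-1})=\alpha(\epsilon_{i-1}^2-\sigma^2)$, we
have $\E\,\epsilon_1^2=\sigma^2$ and
$\Cov(\epsilon_1^2,\epsilon_{1+k}^2)=\alpha^k\Var(\epsilon_1^2)$. Hence Conditions
(C$_4$) hold. \qed

\section{Proofs}\label{proofs}

Conditions (C$_4$) are in force and $n$ is large. We put
$$
\lambda=n^{1/10},\qquad N=n^{4/5},\qquad h=t/\lambda^2\quad\text{with}\quad t\in I=[a,b],
$$
so that $n=\lambda^2N$ and $nh=tN$. A dot denotes a derivative in $t$. Constants $C$
do not depend on $n$, $t$ or $i$, and all the symbols $O,o,O_P,o_P$ are uniform in
$t$ and $i$. For a random variable $X$, we write $\|X\|_p$ for its $L^p$ norm and
$X^\circ=X-\E X$. We set $\xi_i=\epsilon_i^2-\sigma^2$ and
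$\epsilon=(\epsilon_1,\dots,\epsilon_n)^\top$. For a vector, a sequence or a matrix,
$|\cdot|$ is the square root of the sum of the squared entries, and
$|\cdot|_{\rm op}$ is the operator norm of a matrix.

\subsection{Main lemmas}

Given a deterministic vector $\beta\in\R^n$ and a deterministic sequence
$(w(k))_{k\in\mathbb Z}$ vanishing for $|k|>bN$, we call \emph{filter with
coefficients $(\beta,w)$} the random vector $F$ below, and we measure its
coefficients by $[F]$:
$$
F_i=\beta_i+\sum_{j=1}^nw(i-j)\epsilon_j,\qquad
[F]=\sqrt N\,\Big(\max_i|\beta_i|+|w|\Big).
$$
In matrix form $F=\beta+L\epsilon$, where $L=(w(i-j))_{i,j}$, and
\begin{equation}\label{norms}
|\beta|+|L|\le\lambda[F],\qquad |L|_{\rm op}\le\sum_k|w(k)|\le C[F],
\end{equation}
the last inequality being that of Cauchy--Schwarz. The first lemma contains the moment
bounds that we need.

\begin{lem}\label{var}
For every deterministic vector $v$ and matrix $\Gamma$,
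\begin{equation}\label{basic}
\|v^\top\epsilon\|_4\le C|v|,\qquad
\|(\epsilon^\top\Gamma\epsilon)^\circ\|_2\le C|\Gamma| .
\end{equation}
Consequently, for any filters $F,\tilde F$ and for $D=U$ or $D=U^2$,
\begin{equation}\label{bilinear}
\|(\epsilon^\top DF)^\circ\|_2\le C\lambda[F],\qquad
\|(F^\top D\tilde F)^\circ\|_2\le C\lambda[F][\tilde F].
\end{equation}
\end{lem}

The second lemma locates the minimizers. A sequence $(X_n)$ of random absolutely
continuous functions on $I$, with jointly measurable derivatives $\dot X_n$, will be
called \emph{regular} if
$$
\sup_{n,t}\E|\dot X_n(t)|<\infty\qquad\text{and}\qquad
\E|\dot X_n(s_n)-\dot X_n(c)|\to0
$$
for every deterministic sequence $s_n\to c$. No supremum stands inside these
expectations.

\begin{lem}\label{argmin}
Let $M_n$ be deterministic functions converging in $\mathcal C^2(I)$ to a function $M$
with $\dot M(c)=0$ and $\ddot M>0$ on $I$. Let $t_n$ minimize $M_n$ on $I$ and put
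$\kappa=\ddot M(c)$. Suppose that $(X_n)$ is regular and that $\hat t$ minimizes on
$I$ a random function of the form $\lambda^2M_n(t)+\lambda X_n(t)+o_P(1)$. Then
$t_n\to c$ and
$$
\lambda(\hat t-t_n)=-\dot X_n(c)/\kappa+o_P(1).
$$
\end{lem}

\subsubsection{Proof of Lemma \ref{var}}

Burkholder's inequality \cite{Bur} states that
$\|\sum_jd_j\|_4^2\le C\|\sum_jd_j^2\|_2$ for martingale differences $d_j$. With
$d_j=v_j\epsilon_j$ and the triangle inequality, it gives the first bound in
\eqref{basic}. Next,
$$
(\epsilon^\top\Gamma\epsilon)^\circ
=\sum_i\epsilon_i\sum_{j<i}(\Gamma_{ij}+\Gamma_{ji})\epsilon_j+\sum_i\Gamma_{ii}\xi_i .
$$
The terms of the first sum over $i$ are martingale differences, hence orthogonal. By
the Cauchy--Schwarz inequality and the first bound, the $i$-th one has second moment at
most $C\sum_{j<i}(\Gamma_{ij}+\Gamma_{ji})^2$. The last sum has variance at most
$C\sum_i\Gamma_{ii}^2$, because the covariances of $(\xi_i)$ are summable. This proves
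\eqref{basic}.

Now $\epsilon^\top DF=(D\beta)^\top\epsilon+\epsilon^\top DL\epsilon$ and
$$
F^\top D\tilde F=\beta^\top D\tilde\beta
+(\tilde L^\top D\beta+L^\top D\tilde\beta)^\top\epsilon
+\epsilon^\top L^\top D\tilde L\epsilon .
$$
Since $|\Gamma\Gamma'|\le|\Gamma|_{\rm op}|\Gamma'|$, the bounds \eqref{bilinear}
follow from \eqref{norms} and \eqref{basic}. \qed

\subsubsection{Proof of Lemma \ref{argmin}}

As $c$ is the only minimizer of $M$, we have $t_n\to c$. For large $n$, therefore,
$\dot M_n(t_n)=0$; also $\ddot M_n\ge\frac12\min_I\ddot M>0$. Let
$Z_n=\dot X_n(c)=O_P(1)$ and $I_n=\lambda(I-t_n)$. For every $s\in I_n$,
\begin{align*}
\big|\lambda X_n(t_n+s/\lambda)-\lambda X_n(t_n)-sZ_n\big|
&=\Big|\int_0^s\big(\dot X_n(t_n+y/\lambda)-Z_n\big)\,dy\Big|\\
&\le(1+s^2)\int_{I_n}\frac{|\dot X_n(t_n+y/\lambda)-Z_n|}{1+y^2}\,dy .
\end{align*}
The last integral does not depend on $s$, and its expectation tends to $0$ by
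regularity and dominated convergence. Let $\Psi_n(s)$ be the increment of the minimized
function from $t_n$ to $t_n+s/\lambda$. By Taylor's formula for $M_n$, uniformly in
$s\in I_n$,
$$
\Psi_n(s)=\tfrac12\ddot M_n(\theta_{n,s})\,s^2+Z_ns+(1+s^2)\,o_P(1),\qquad
|\theta_{n,s}-t_n|\le|s|/\lambda .
$$
The point $\hat s=\lambda(\hat t-t_n)$ satisfies $\Psi_n(\hat s)\le\Psi_n(0)=0$, and
this forces $\hat s=O_P(1)$. The point $s^*=-Z_n/\kappa$ is $O_P(1)$ too, so it lies
in $I_n$ with probability tending to one. At both points
$\ddot M_n(\theta_{n,s})=\kappa+o_P(1)$. Hence
$$
0\ge\Psi_n(\hat s)-\Psi_n(s^*)=\tfrac12\kappa(\hat s-s^*)^2+o_P(1),
$$
and so $\hat s=s^*+o_P(1)$. \qed

\subsection{Proof of Proposition \ref{pro}}

We put the three criteria in the form required by Lemma \ref{argmin}.

\subsubsection{Step 1: the estimation error as a filter}

Extend $r$ to a $\mathcal C^2$ function on $\R$ and let
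$$
\beta_t(x)=\int K(z)\big(r(x-tz/\lambda^2)-r(x)\big)\,dz,\qquad
w_t(k)=\frac1{tN}K\Big(\frac k{tN}\Big).
$$
The function $t\mapsto w_t(k)$ is Lipschitz. Except at one point at most, its
derivative is $\dot w_t(k):=-(t^2N)^{-1}J(k/(tN))$. Let $F_t$ and $\dot F_t$ be the
filters with coefficients $((\beta_t(x_i))_i,w_t)$ and
$((\dot\beta_t(x_i))_i,\dot w_t)$. We claim that
\begin{equation}\label{size}
[F_t]+[\dot F_t]\le C,\qquad
[F_{s_n}-F_c]+[\dot F_{s_n}-\dot F_c]\to0\quad\text{if }s_n\to c .
\end{equation}
We have $\beta_0=\dot\beta_0=0$, since $K$ is even, and
$\sqrt N\,\ddot\beta_t(x)=\int z^2K(z)r''(x-tz/\lambda^2)\,dz$ tends to $\mu r''(x)$
uniformly on $[0,b]\times[0,1]$. Integrating in $t$, we find that
\begin{equation}\label{bias}
\sqrt N\,\beta_t(x)\to\tfrac12t^2\mu\,r''(x)\quad
\text{uniformly, together with two derivatives in }t .
\end{equation}
This gives the part of \eqref{size} that concerns $\beta$. Each of $Nw_t(k)$ and
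$N\dot w_t(k)$ has the form $f(t,k/N)$, where $f(t,z)$ is bounded on $I\times\R$,
vanishes for $|z|>b$, and is continuous at $(c,z)$ if $|z|\ne c$. The bound in
\eqref{size} follows. So does the limit, because
$$
\frac1N\sum_k\Big(f\big(s_n,\tfrac kN\big)-f\big(c,\tfrac kN\big)\Big)^2
=\int\Big(f\big(s_n,\tfrac{\lfloor Nz\rfloor}N\big)
-f\big(c,\tfrac{\lfloor Nz\rfloor}N\big)\Big)^2dz\to0
$$
by bounded convergence.

To compare $F_t$ with $\hat r-r$, let $\varphi$ be a compactly supported Lipschitz
function whose derivative has finite total variation ${\rm TV}(\varphi')$. The error of
the trapezoidal rule on a cell $[y,y']$ is
$\frac12\int_y^{y'}(z-y)(y'-z)\,d\varphi'(z)$, so that
$$
\Big|\frac1m\sum_k\varphi\Big(\frac km\Big)-\int\varphi\,\Big|
\le\frac{{\rm TV}(\varphi')}{8m^2}\qquad(m>0).
$$
If $u_i\ne0$, every integer $j$ with $|i-j|\le bN$ lies in $\{1,\dots,n\}$. Taking
$m=tN$, first with $\varphi(z)=K(z)r(x_i-hz)$ and then with $\varphi=K^2$, we obtain
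\begin{gather}
\hat r(x_i)-r(x_i)=(F_t)_i+O(N^{-2})\qquad\text{if }u_i\ne0,\label{trap1}\\
tN|w_t|^2=\int K^2+O(N^{-2}).\label{trap2}
\end{gather}

\subsubsection{Step 2: expansion of the criteria}

By \eqref{norms} and \eqref{size}, both $|\epsilon|$ and
$\sup_t|F_t|\le C(\lambda+|\epsilon|)$ are $O_P(\sqrt n)$. The remainder in
\eqref{trap1} thus contributes $O_P(nN^{-2})=o_P(1)$ to $nT_n$ and to $nR_n$:
$$
nT_n=F_t^\top UF_t+o_P(1),\qquad nR_n=(\epsilon-F_t)^\top U(\epsilon-F_t)+o_P(1).
$$
The errors being uncorrelated, $\E(\epsilon^\top UF_t)=n\sigma^2\bar u_n\tau$ and, by
\eqref{trap2}, $\E(F_t^\top UF_t)=\lambda^2M_n(t)+o(1)$, where
$$
M_n(t)=\frac1n\sum_iu_i\,N\beta_t(x_i)^2+\frac{\sigma^2\bar u_n}t\int K^2 .
$$
With $P_n(t)=\lambda^{-1}(F_t^\top UF_t)^\circ$ and
$Q_n(t)=\lambda^{-1}(\epsilon^\top UF_t)^\circ$, we get
\begin{align}
nT_n&=\lambda^2M_n+\lambda P_n+o_P(1),\label{expT}\\
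n\CL&=\epsilon^\top U\epsilon+\lambda^2M_n+\lambda(P_n-2Q_n)+o_P(1).\label{expCL}
\end{align}

By \eqref{bias}, $M_n$ converges in $\mathcal C^2(I)$ to $M(t)=At^4/4+\sigma^2B/t$.
Here $\ddot M>0$, $\dot M(c)=0$ and $\kappa=\ddot M(c)=5Ac^2$. The functions $P_n$ and
$Q_n$ are polynomials in $\epsilon$ whose coefficients are Lipschitz in $t$, and
$$
\dot P_n(t)=2\lambda^{-1}(F_t^\top U\dot F_t)^\circ,\qquad
\dot Q_n(t)=\lambda^{-1}(\epsilon^\top U\dot F_t)^\circ .
$$
By \eqref{bilinear}, \eqref{size} and bilinearity, the variables
$P_n(t),Q_n(t),\dot P_n(t),\dot Q_n(t)$ are bounded in $L^2$, and the sequences $(P_n)$
and $(Q_n)$ are regular.

In particular $\sup_I|P_n|\le|P_n(c)|+\int_I|\dot P_n|=O_P(1)$, and likewise for
$Q_n$. Moreover $n\tau=O(\lambda^2)$, and
$\epsilon^\top U\epsilon=n\sigma^2\bar u_n+O_P(\sqrt n)$ by \eqref{basic}. So
\eqref{expCL} gives $n(R_n-\sigma^2\bar u_n)=O_P(\sqrt n)$, whence
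$$
n(G_{\rm X}-\CL)=2\tau\,n(R_n-\sigma^2\bar u_n)+O(n\tau^2)R_n=O_P(n^{-3/10}).
$$
Thus \eqref{expCL} also holds with $G_{\rm X}$ in place of $\CL$.

\subsubsection{End of the proof of Proposition \ref{pro}}

The term $\epsilon^\top U\epsilon$ does not depend on $t$. Lemma \ref{argmin}
therefore applies to $\hat t=\lambda^2\hat h_n$ with $X_n=P_n$, and to
$\hat t=\lambda^2\hat h_M$ and $\hat t=\lambda^2\hat h_G$ with $X_n=P_n-2Q_n$. In all
three cases $\hat t\to c$ in probability. The centering $t_n$ is the same each time, so
subtraction yields
\begin{equation}\label{linear}
n^{3/10}(\hat h-\hat h_n)=\frac2{5Ac^2}\,\dot Q_n(c)+o_P(1)\qquad
\text{for }\hat h=\hat h_M\text{ and }\hat h=\hat h_G .
\end{equation}
The proposition follows. \qed

\subsection{Proof of Theorem \ref{main}}

In view of \eqref{linear}, we have to find the limit law of $\dot Q_n(c)$. We use the
following case of McLeish's theorem \cite[Theorem 2.3]{Mc}: \emph{if
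$(d_{n,i})_{1\le i\le n}$ is a martingale difference array such that
$\E\max_id_{n,i}^2\to0$ and $\sum_id_{n,i}^2$ tends in probability to a constant
$s^2>0$, then $\sum_id_{n,i}$ converges in distribution to $\mathcal N(0,s^2)$.}

\subsubsection{Step 1: reduction to a martingale with small increments}

Let $\omega(k)=2\dot w_c(k)\mathbf 1_{k\ge1}$ and
$$
V_i=\frac{c\mu\,r''(x_i)}{\sqrt N}+\sum_{j=1}^n\omega(i-j)\epsilon_j,\qquad
W_i=\frac{u_iV_i}\lambda .
$$
Then $V$ is a filter with $[V]\le C$, the variable $W_i$ is
$\mathcal F_{i-1}$-measurable, and \eqref{basic} gives
\begin{equation}\label{W4}
\|W_i\|_4\le Cn^{-1/2}.
\end{equation}
Since $\dot w_c$ is even,
\begin{align*}
\lambda\Big(\dot Q_n(c)-\sum_i\epsilon_iW_i\Big)
={}&\sum_iu_i\Big(\dot\beta_c(x_i)-\frac{c\mu\,r''(x_i)}{\sqrt N}\Big)\epsilon_i\\
&+\sum_{j<i}(u_j-u_i)\dot w_c(i-j)\epsilon_i\epsilon_j+\dot w_c(0)\sum_iu_i\xi_i .
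\end{align*}
We bound the three terms in $L^2$ by \eqref{basic}. The first is $o(\lambda)$ by
\eqref{bias}. The second is $O(1/\lambda)$, because $|u_j-u_i|\le C\lambda^{-2}$ when
$|i-j|\le bN$. The third is $O(\sqrt n/N)$. Hence
\begin{equation}\label{mart}
\dot Q_n(c)=\sum_i\epsilon_iW_i+o_P(1).
\end{equation}
For each $\delta>0$ we have
$n^{-1}\E\max_{i\le n}\epsilon_i^4\le\delta+\E(\epsilon_1^4\mathbf 1_{\epsilon_1^4>\delta n})$,
so $\E\max_{i\le n}\epsilon_i^4=o(n)$. Together with \eqref{W4}, this gives
\begin{equation}\label{max}
\E\max_{i\le n}(\epsilon_iW_i)^2
\le\Big(\E\max_{i\le n}\epsilon_i^4\Big)^{1/2}\Big(\sum_i\E\,W_i^4\Big)^{1/2}\to0 .
\end{equation}

\subsubsection{Step 2: convergence in probability of $\sum_iW_i^2$}

By \eqref{bilinear}, the standard deviation of $\sum_iW_i^2=\lambda^{-2}V^\top U^2V$ is
$O(1/\lambda)$. Its mean is
$$
\frac1n\sum_iu_i^2\big(c^2\mu^2r''(x_i)^2+\sigma^2N|\omega|^2\big),
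$$
and the Riemann sum $N|\omega|^2$ tends to $4c^{-3}\int_0^1J^2=2c^{-3}\int J^2$. Since
$\sigma^2c^{-5}=A/B$, we conclude that, in probability,
\begin{equation}\label{nu}
\sum_iW_i^2\to\nu:=c^2\left(\mu^2\int_0^1u^2(r'')^2
+\frac{2A}B\int_0^1u^2\int J^2\right)>0 .
\end{equation}

\subsubsection{Step 3: convergence to zero of $\sum_i\xi_iW_i^2$}

Because $J$ has bounded variation, $\sum_k|\omega(k+1)-\omega(k)|=O(1/N)$. Then
\eqref{basic} and the uniform continuity of $r''$ on $[0,1]$ give
$\|V_{i+1}-V_i\|_4=o(N^{-1/2})$. Put $W_i=0$ for $i>n$. As $u$ is Lipschitz and
vanishes near $1$,
\begin{equation}\label{slow}
\max_{i\ge1}\|W_{i+1}-W_i\|_4=o(n^{-1/2}).
\end{equation}
Fix $k\ge1$. For large $n$ we have $W_1=\dots=W_k=0$, since $u$ vanishes near $0$.
Hence
$$
\sum_{i=1}^n\xi_iW_i^2-\sum_{i=1}^n\xi_{i+k}W_i^2
=\sum_{i=1}^n\xi_{i+k}(W_{i+k}-W_i)(W_{i+k}+W_i).
$$
The right side tends to $0$ in $L^1$, by \eqref{W4}, \eqref{slow} and H\"older's
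inequality with exponents $2,4,4$. We average over $k=1,\dots,\ell$, with $\ell$ fixed,
and use \eqref{W4} and the summability of the covariances of $(\xi_i)$:
$$
\limsup_n\E\Big|\sum_{i=1}^n\xi_iW_i^2\Big|
\le\limsup_n\sum_{i=1}^n\Big\|\frac1\ell\sum_{k=1}^\ell\xi_{i+k}\Big\|_2\|W_i\|_4^2
\le\frac C{\sqrt\ell}.
$$
As $\ell$ is arbitrary, $\sum_i\xi_iW_i^2\to0$ in $L^1$.

\subsubsection{End of the proof of Theorem \ref{main}}

By Steps 2 and 3,
$\sum_i(\epsilon_iW_i)^2=\sigma^2\sum_iW_i^2+\sum_i\xi_iW_i^2$ tends to $\sigma^2\nu$
in probability. In view of \eqref{max}, McLeish's theorem applies to
$d_{n,i}=\epsilon_iW_i$, and \eqref{mart} shows that $\dot Q_n(c)$ converges in
distribution to $\mathcal N(0,\sigma^2\nu)$. By \eqref{linear}, both
$n^{3/10}(\hat h_M-\hat h_n)$ and $n^{3/10}(\hat h_G-\hat h_n)$ then converge to the
centered normal law with variance
$$
\frac{4\sigma^2\nu}{25A^2c^4}
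=\frac{4\sigma^{6/5}}{25A^{8/5}B^{2/5}}\cdot\frac\nu{c^2}=\Sigma^2,
$$
where we used $c^2=(\sigma^2B/A)^{2/5}$ and \eqref{nu}. \qed

\end{document}
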